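\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ah}{\widehat{\mathrm{A}}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\RP}{\R P}
\newcommand{\CP}{\C P}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Positive scalar curvature on foliations with spin leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,F)$ be a closed oriented foliated manifold with positive leafwise scalar curvature. Connes and Zhang proved that $\Ah(M)=0$ if $F$ or $TM$ is spin. We show that the conclusion is false under the assumption that every leaf is spin. In each dimension $4k\ge 8$ there are counterexamples of every rank from $4$ to $4k-1$. They include simply connected examples of codimension one, and examples of rank four without holonomy whose leaves are parallelizable. In fact, no nontrivial linear combination of Pontryagin numbers is forced to vanish.
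\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $M$ be a closed oriented smooth manifold and let $F\subseteq TM$ be a smooth integrable subbundle. A Euclidean metric $g^F$ on $F$ makes each leaf a Riemannian manifold. We write $k^F$ for the scalar curvature of the leaves.

Connes \cite{Co} extended the Lichnerowicz vanishing theorem \cite{Li} to foliations. He proved that if the bundle $F$ is spin and $k^F>0$, then
\begin{equation}\label{eq:connes}
 \big\langle \Ah(F)\,Q(TM/F),[M]\big\rangle=0
\end{equation}
for every polynomial $Q$ in the Pontryagin classes. In particular, $\Ah(M)=0$. Zhang \cite{Zh} proved that $\Ah(M)=0$ also holds if $TM$ is spin and $k^F>0$. We refer to Gromov \cite[\S 3.15]{Gr} for a discussion of these two spin conditions.

There are now extensions of these theorems to enlargeable manifolds \cite{BH,SY}, to complete manifolds \cite{SWZ,SW}, and to the band width and long neck problems \cite{Chen,CS}. All of them assume that $F$ or $TM$ is spin. However, the Dirac operators along the leaves and their Lichnerowicz formulas make sense as soon as each individual leaf is spin. Thus these works leave the following question open.

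\begin{question}\label{q}
Suppose that every leaf of $F$ is a spin manifold and that $k^F>0$. Is it true that $\Ah(M)=0$?
\end{question}

In this paper we show that the answer is no. Define the Euler numbers by
\[
 \frac1{\cosh u}=\sum_{j\ge0}E_{2j}\frac{u^{2j}}{(2j)!}.
\]
None of them vanishes, since the even Taylor coefficients of $1/\cos u$ are positive.

\begin{thm}\label{thm:main}
Let $k\ge2$ and $4\le p\le 4k-1$. There is a closed connected oriented manifold $M$ of dimension $4k$, with a smooth foliation $F$ of rank $p$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item every leaf of $F$ is spin;
\item $F$ carries a metric with $k^F>0$;
\item $\Ah(M)=\langle\Ah(F),[M]\rangle=E_{2k-2}/4\neq0$.
\end{enumerate}
If $p=4k-1$, then $M$ can be chosen to be simply connected.
\end{thm}

In rank four the leaves can be described completely. Below, $\pi_!$ denotes integration along the fibers in rational cohomology.

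\begin{thm}\label{thm:four}
Let $B$ be a closed connected oriented manifold carrying a nowhere vanishing vector field without closed orbits, and let $c\in H^2(B;\Z)$. There are a fiber bundle $\pi:M\to B$ with closed oriented four-dimensional fibers and a smooth foliation $F$ of rank four on $M$, carrying a metric with $k^F>0$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item every leaf has trivial holonomy and is diffeomorphic to $T^*S^2$ or to $\RP^3\times\R$, so that every leaf is parallelizable;
\item $\dd\pi(F_x)$ has dimension at most one for every $x\in M$;
\item $TM/F\simeq\pi^*TB$ and $\pi_!\Ah(F)=\dfrac1{4\cosh c}$.
\end{enumerate}
\end{thm}

For $c=0$, the left-hand side of \eqref{eq:connes} is therefore $\frac14\langle Q(TB),[B]\rangle$.

Su and Wang \cite[Theorem 1.2]{SW} proved a quantitative form of the vanishing theorems. The $\Ah$-cowaist of $(M,F)$ is the supremum of $\|R^E|_F\|^{-1}$. Here $E$ runs over the Hermitian bundles with connection on coverings of $M$ which are trivial at infinity and satisfy $\int\Ah(TM)(\ch(E)-\rk(E))\ne0$, and $R^E|_F$ is the curvature along the leaves. Their theorem states that if $M$ is complete and $TM$ or $F$ is spin, then $\inf k^F$ is at most $2\rk(F)(\rk(F)-1)$ divided by the $\Ah$-cowaist. For spin leaves, no choice of the constant makes this true.

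\begin{cor}\label{cor}
There is a closed oriented six-manifold with a foliation of rank four, with parallelizable leaves and $k^F>0$, whose $\Ah$-cowaist is infinite.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:four} to $B=T^2$ with an irrational linear flow and $c=0$. Let $E$ be the pull-back of a line bundle of degree one on $T^2$. By (ii), $R^E|_F=0$. By (iii), $\int_M\Ah(TM)(\ch(E)-1)=1/4$.
\end{proof}

One might hope that some other Pontryagin number takes over the role of $\Ah(M)$. This is not the case.

\begin{thm}\label{thm:span}
For $k\ge2$, the manifolds of dimension $4k$ given by Theorem \ref{thm:four} span $\Omega^{\rm SO}_{4k}\otimes\Q$. For $k\ge3$, so do the closed oriented $4k$-manifolds which carry a foliation of codimension one with spin leaves and $k^F>0$.
\end{thm}

\subsection{A discussion about the spin conditions}

Suppose that every leaf is spin. There are two cases.

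\subsubsection*{Case 1: the spin structures of the leaves can be chosen continuously}
Then they form a spin structure on $F$, and Connes' theorem applies.

\subsubsection*{Case 2: no continuous choice exists}
Our examples belong to this case, for the following reason. The unit disk bundle $Z$ of $T^*S^2$ has a unique spin structure, whereas its boundary $\RP^3$ has two. We glue two copies of $Z$ into a closed four-manifold $X$ of signature $-2$. By Rokhlin's theorem $X$ is not spin, so the two copies induce different spin structures on $\RP^3$.

In Theorem \ref{thm:four}, the two halves of $X$ are separated into different leaves. They approach a leaf $\RP^3\times\R$ from opposite sides. Each spin structure on this limit leaf is therefore discontinuous from one side. The essential loop in $\RP^3$ is a vanishing cycle: it becomes null-homotopic when it is pushed to either side. So the monodromy groupoid is not Hausdorff, although there is no holonomy.

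\medskip
The tools we use are classical. The metric on $Z$ is of the type used by Cheeger \cite{Ch}. The leaves are separated by the spinning construction which goes back to Reeb, and the fundamental group is killed by gluing foliations along closed transversals (cf.\ \cite{CC}). Our examples do not decide whether spin leaves suffice in the corresponding statement for complete manifolds of infinite $\mathrm K$-cowaist \cite[Theorem 1.4]{SW}, which concerns Chern numbers of top degree.

\section{Proof of Theorem \ref{thm:main}}\label{s2}

The proof has three steps.
\begin{enumerate}[label=(\roman*)]
\item We construct $X$, with a circle action and an invariant metric of positive scalar curvature. We then compute characteristic classes of bundles with fiber $X$.
\item We associate a closed foliated manifold $(M,F)$ with $k^F>0$ to a foliated cobordism $(V,G)$, and give a criterion for its leaves to be spin.
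\item We choose $(V,G)$.
\end{enumerate}

\subsubsection*{Step 1.}
Let $S^3\subset\C^2$ be the unit sphere and let $Y=S^3/\{\pm1\}$. Its round metric is $g^Y=\sigma^2+h$. Here $\sigma$ is dual to the unit Hopf vector field, and $h$ is pulled back from the metric of curvature $4$ on $\CP^1$. Set
\[
 Z=\big(S^3\times\{w\in\C:|w|\le2\}\big)\big/S^1,\qquad
 \lambda\cdot(z,w)=(\lambda z,\lambda^{-2}w).
\]
This is a disk bundle in the holomorphic line bundle $\mathcal O(-2)=T^*\CP^1$, and we give it the complex orientation. It is simply connected, and $U(2)$ acts on it through the variable $z$. With $\rho=|w|$, the map $(\pm z,\rho)\mapsto[z,\rho]$ identifies $Y\times(0,2]$ with the complement of the zero section. In particular, $\partial Z=Y$.

Choose a smooth concave function $a:[0,2]\to[0,1]$ such that $a(\rho)=2\rho$ near $0$ and $a=1$ on $[1,2]$. Put
\[
 g^Z=\dd\rho^2+a(\rho)^2\sigma^2+h.
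\]
The Hopf circles of $Y$ have length $\pi$, so the fiber metric of $Z\to\CP^1$ is Euclidean near $\rho=0$. Hence $g^Z$ is a smooth connection metric on $Z$. It is $U(2)$-invariant and equals $\dd\rho^2+g^Y$ for $\rho\ge1$. By O'Neill's formula (cf.\ \cite[Chapter 9]{Be}), its scalar curvature is
\begin{equation}\label{eq:kZ}
 k^Z=8-2a^2-\frac{2a''}{a}\ge6.
\end{equation}

The map $\phi(z_1,z_2)=(z_1,\overline z_2)$ induces an orientation reversing isometry of $Y$. Take two copies $Z_\pm$ of $Z$ and define
\[
 X=Z_+\cup_\phi Z_-.
\]
This is a closed oriented manifold, and both copies of $Z$ keep their complex orientations.

Let $(\tau_1,\tau_2)\in T^2$ act on $Z_+$ by ${\rm diag}(\tau_1,\tau_2)$ and on $Z_-$ by ${\rm diag}(\tau_1,\tau_2^{-1})$. The map $\phi$ intertwines these actions, so $T^2$ acts on $X$. From now on, $S^1$ acts on $X$, $Y$ and $Z$ through the homomorphism
\begin{equation}\label{eq:circle}
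 S^1\to T^2,\qquad\lambda\mapsto(\lambda^2,1).
\end{equation}
Thus $S^1$ acts in the same way on both copies of $Z$, and its action on $Y$ commutes with $\phi$.

\begin{lemma}\label{lem:vert}
For any principal circle bundle $P$, the vertical tangent bundle of $P\times_{S^1}Z$ is spin.
\end{lemma}

\begin{proof}
The map $[z,w]\mapsto\pm\sqrt w\,z$ identifies the complement of the zero section of $\mathcal O(-2)$ holomorphically with $(\C^2\setminus\{0\})/\{\pm1\}$. In the standard coordinates on the latter, the functions
\begin{equation}\label{eq:chart}
 u=z_2/z_1,\qquad u'=z_1^2
\end{equation}
extend to a chart of $\mathcal O(-2)$. Exchanging the indices gives a second chart, and the two charts cover $\mathcal O(-2)$.

Since $\dd u'\wedge\dd u=2\,\dd z_1\wedge\dd z_2$, the form $\dd z_1\wedge\dd z_2$ extends to a nowhere vanishing section of the canonical bundle of $Z$. The element $\lambda\in S^1$ multiplies this section by $\lambda^2$. Hence the determinant of the complex vertical tangent bundle is the square of a line bundle. Its first Chern class is even, so $w_2=0$.
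\end{proof}

For a real vector bundle, let $s_j$ be the characteristic class of degree $4j$ given by the sum of the $2j$-th powers of the formal roots. Thus $s_1=p_1$.

\begin{lemma}\label{lem:char}
Let $P\to B$ be a principal circle bundle with Euler class $c$. Let $T^{\rm v}$ be the vertical tangent bundle of $\pi:P\times_{S^1}X\to B$. Then
\begin{equation}\label{eq:char}
 \pi_!\Ah(T^{\rm v})=\frac1{4\cosh c},\qquad
 \pi_!s_j(T^{\rm v})=-(2j+4^j)(2c)^{2j-2}\quad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
We first compute for the universal bundle over $BT^2$. Let $x,y\in H^2(BT^2;\Z)$ correspond to $\tau_1,\tau_2$. By \eqref{eq:chart}, the $T^2$-action on $X$ has four fixed points, with weights
\[
 (y-x,\,2x),\ (x-y,\,2y)\ \text{ in }Z_+,\qquad
 (-y-x,\,2x),\ (x+y,\,-2y)\ \text{ in }Z_-.
\]
By the localization formula \cite{AB,BV}, the fiber integral of a characteristic class is a sum over the fixed points. Each term is the value of the class on the two weights, divided by their product. The contribution of $Z_-$ is obtained from that of $Z_+$ by replacing $y$ with $-y$.

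For $\Ah$, the contribution of $Z_+$ is
\[
 \frac1{4\sinh\frac{y-x}2}\Big(\frac1{\sinh x}-\frac1{\sinh y}\Big)
 =\frac{\cosh\frac{x+y}2}{2\sinh x\,\sinh y}.
\]
So the total is
\begin{equation}\label{eq:A}
 \frac{\cosh\frac{x+y}2-\cosh\frac{x-y}2}{2\sinh x\,\sinh y}
 =\frac1{4\cosh\frac x2\,\cosh\frac y2}.
\end{equation}
For $s_j$, the contribution of $Z_+$ is
\[
 \frac{(x-y)^{2j}}{2xy}-\frac{(2x)^{2j-1}-(2y)^{2j-1}}{x-y}.
\]
So the total is the polynomial
\begin{equation}\label{eq:s}
 \frac{(x-y)^{2j}-(x+y)^{2j}}{2xy}
 -\frac{(2x)^{2j-1}-(2y)^{2j-1}}{x-y}
 -\frac{(2x)^{2j-1}+(2y)^{2j-1}}{x+y}.
\end{equation}
Its value at $y=0$ is $-(2j+4^j)x^{2j-2}$.

By \eqref{eq:circle}, the classes for $P$ are obtained by substituting $(x,y)=(2c,0)$ in \eqref{eq:A} and \eqref{eq:s}. This gives \eqref{eq:char}.
\end{proof}

When $B$ is a point, \eqref{eq:char} gives $\Ah(X)=1/4$ and $p_1[X]=-6$. So $X$ has signature $-2$.

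For $k\ge2$, let $P\to T^{4k-4}$ have Euler class $c=\sum_{i=1}^{2k-2}\dd\theta_{2i-1}\wedge\dd\theta_{2i}$, where $\theta_i\in\R/\Z$ are the coordinates of the torus. Define
\[
 M_k=P\times_{S^1}X,\qquad M_1=X.
\]
The torus is parallelizable and $\int c^{2k-2}=(2k-2)!$. Hence Lemma \ref{lem:char} gives
\begin{equation}\label{eq:Mk}
 \Ah(M_k)=\frac{E_{2k-2}}4,\qquad
 s_k[M_k]=-(2k+4^k)\,4^{k-1}(2k-2)!\ne0.
\end{equation}

\subsubsection*{Step 2.}
Let $B$ be a closed connected oriented manifold with a principal circle bundle $P$ and a foliation $G_0$. The rank of $G_0$ may be zero. Suppose that we are given
\begin{itemize}
\item a compact connected oriented cobordism $V$ from $B$ to itself, with boundary components $B_+$ and $B_-$;
\item a principal circle bundle $P_V\to V$, which is the pull-back of $P$ on the collars $B_\pm\times[0,1)$;
\item a foliation $G$ of $V$, which equals $G_0\oplus T[0,1)$ on these collars.
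\end{itemize}
We attach two caps to the $Y$-bundle over $V$:
\begin{equation}\label{eq:MV}
 M(V)=K_+\cup\big(P_V\times_{S^1}Y\big)\cup K_-,\qquad K_\pm=P\times_{S^1}Z_\pm.
\end{equation}
The cap $K_+$ is attached over $B_+$ by the identity of $Y$, and $K_-$ is attached over $B_-$ by $\phi$. Then $M(V)$ is closed, connected and oriented. If $V=B\times[-1,1]$ and $P_V$ is the pull-back of $P$, then $M(V)$ is diffeomorphic to $P\times_{S^1}X$.

Let $\mu:M(V)\to V$ be the continuous map which is the bundle projection on the middle piece and which projects $K_\pm$ to $B_\pm$. Define $F$ to be the preimage of $G$ on the middle piece and the preimage of $G_0$ on the caps. The two definitions match along the collars, so $F$ is a smooth foliation of rank $\rk(G)+3$. The map $\mu$ sends each leaf of $F$ into a leaf of $G$, and
\begin{equation}\label{eq:normal}
 TM(V)/F\simeq\mu^*(TV/G).
\end{equation}

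\begin{lemma}\label{lem:psc}
The foliation $F$ carries a metric with $k^F>0$.
\end{lemma}

\begin{proof}
Fix a metric on $B$ and a connection on $P$. Extend them to a metric on $V$ and a connection on $P_V$ which are products on the collars. For $\varepsilon>0$, give the three pieces in \eqref{eq:MV} the connection metrics with fiber metrics $\varepsilon^2g^Z$, $\varepsilon^2g^Y$ and $\varepsilon^2g^Z$.

These metrics are products near the boundaries, and $\phi$ is an equivariant isometry. Hence they glue smoothly when we use collar coordinates of unit speed. Changing $\varepsilon$ only reparametrizes the collars, so it does not change the foliated manifold up to diffeomorphism.

On each piece, a leaf of $F$ is locally the restriction of the bundle to a plaque of $G$ or $G_0$. Its induced metric is the connection metric of this restricted bundle. By \cite[Proposition 9.70]{Be},
\[
 k^F=\varepsilon^{-2}k^{\rm fiber}+k^{\rm base}-\varepsilon^2|A|^2.
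\]
Here $k^{\rm fiber}$ is the scalar curvature of $g^Z$ or $g^Y$, $k^{\rm base}$ is that of the plaque, and $A$ is the O'Neill tensor for $\varepsilon=1$. By \eqref{eq:kZ}, $k^{\rm fiber}\ge6$. By compactness, $k^{\rm base}$ and $|A|$ are bounded uniformly over all plaques. So $k^F>0$ when $\varepsilon$ is small.
\end{proof}

\begin{lemma}\label{lem:spin}
Suppose that $TV$ and $TV/G$ are spin, and that no leaf of $G$ meets both $B_+$ and $B_-$. Then every leaf of $F$ is spin.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:vert}, the manifold with corners $W=P_V\times_{S^1}Z$ is spin. After smoothing the corners, its boundary is the closed spin manifold
\[
 \partial W=W|_{B_+}\cup\big(P_V\times_{S^1}Y\big)\cup W|_{B_-}.
\]
The open set $U_+=M(V)\setminus K_-$ is diffeomorphic to $\partial W\setminus W|_{B_-}$. Applying $\phi$ to every fiber of the middle piece, we see that $U_-=M(V)\setminus K_+$ is diffeomorphic to $\partial W\setminus W|_{B_+}$. So both $U_+$ and $U_-$ are spin.

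Let $L$ be a leaf of $F$. Since $\mu(L)$ lies in a leaf of $G$, the leaf $L$ misses at least one cap. Hence it lies in $U_+$ or in $U_-$, and $TM(V)|_L$ is spin. By \eqref{eq:normal}, the normal bundle of $L$ is spin as well. Therefore $TL$ is spin.
\end{proof}

\subsubsection*{Step 3.}
Choose a smooth function $\vartheta:[-1,1]\to[0,\pi/2]$ which vanishes for $|r|\ge1/2$ and equals $\pi/2$ exactly at $r=0$. Given a nowhere vanishing vector field $v$ on $B$, set
\begin{equation}\label{eq:eta}
 V_0=B\times[-1,1],\qquad \eta=\cos\vartheta(r)\,\partial_r+\sin\vartheta(r)\,v.
\end{equation}
We always give $V_0$ the pull-back of $P$.

Now let $m=4k-4$ and $B=T^m$, and let $P$ be the bundle which defines $M_k$. Since $0\le p-4\le m-1$, we can choose a constant subbundle $G_0\subset TB$ of rank $p-4$ and a constant vector field $v$ not contained in $G_0$. Put
\begin{equation}\label{eq:G}
 G=G_0\oplus\R\eta.
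\end{equation}
Constant vector fields on $B$ commute with $\eta$, so $G$ is integrable. It equals $G_0\oplus T[-1,1]$ for $|r|\ge1/2$.

The foliation $G$ is tangent to the separating hypersurface $B\times\{0\}$, so no leaf meets both boundary components. Replacing $\vartheta$ by $t\vartheta$, $0\le t\le1$, deforms $G$ to $G_0\oplus T[-1,1]$ through subbundles. Hence $TV_0/G$ is trivial.

By Lemmas \ref{lem:psc} and \ref{lem:spin}, $M(V_0)\cong M_k$ has a foliation of rank $p$ which satisfies (i) and (ii). Its normal bundle is trivial by \eqref{eq:normal}, so $\Ah(F)=\Ah(TM_k)$. Thus (iii) follows from \eqref{eq:Mk}.

It remains to obtain a simply connected example for $p=4k-1$. Take $G_0=\ker\dd\theta_1$ and $v=\partial/\partial\theta_1$. Let $e_1,\dots,e_m$ be the standard basis of $\pi_1(T^m)=\Z^m$. Consider linear circles in $T^m$ in the classes
\[
 e_1,\quad e_1+e_2,\quad\dots,\quad e_1+e_m,
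\]
and place them at distinct levels $r\in(1/2,1)$. We obtain disjoint embedded circles $\gamma_1,\dots,\gamma_m\subset V_0$. They are transverse to $G$ and generate $\pi_1(V_0)$. They have disjoint tubular neighborhoods $S^1\times D^m$, on which $G$ is the foliation by the disks $\{t\}\times D^m$. We trivialize the circle bundle over these tubes.

By Thurston's theorem \cite{Th}, every closed connected manifold of Euler characteristic zero has a smooth transversely oriented foliation of codimension one. Fix such a foliation on the odd-dimensional sphere $S^{m+1}$. It has an embedded closed transversal. Indeed, an orbit of a transverse vector field returns to some foliation chart, where it can be closed up, and the resulting transversal can be perturbed to an embedding.

Let $C\subset S^{m+1}$ be the complement of the interior of a tube $S^1\times D^m$, foliated by disks, around this transversal. Then $C$ is spin. It is simply connected by general position, because $m\ge4$.

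For each $i$, remove the interior of the tube around $\gamma_i$ and glue in a separate copy of $C$. We use a gluing map
\[
 S^1\times S^{m-1}\to S^1\times S^{m-1},\qquad(t,\omega)\mapsto(t,\Lambda_i(t)\omega),
\]
where $\Lambda_i$ is a smooth loop in $O(m)$ for which the orientations match. On both sides the foliation is given by $\dd t=0$, so the foliations glue smoothly. The oriented manifold $S^1\times S^{m-1}$ has two spin structures, and they are exchanged by twisting with a generator of $\pi_1(SO(m))$. So we can choose $\Lambda_i$ such that the spin structures match too. Extend the circle bundle trivially over the copies of $C$, and denote the result by $(V,G,P_V)$.

The manifold $V$ is spin. It is simply connected by van Kampen's theorem, since gluing in the $i$-th copy of $C$ kills the class of $\gamma_i$. In particular, the line bundle $TV/G$ is trivial. All the changes took place in the region $r>1/2$, so $B\times\{0\}$ is still a leaf which separates $B_+$ from $B_-$. Lemmas \ref{lem:psc} and \ref{lem:spin} now give (i) and (ii) for $M(V)$.

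Next we check (iii). Consider the disjoint union of $M_k$ and $m$ copies of $Y\times S^{m+1}$. The manifold $M(V)$ is obtained from it by removing $m$ pairs of copies of $Y\times S^1\times D^m$ and identifying the boundaries in each pair. These identifications extend over the removed pieces. Hence attaching $m$ copies of $Y\times S^1\times D^m\times[0,1]$ to a cylinder over the disjoint union gives an oriented bordism to $M(V)$. Since $Y\times S^{m+1}$ bounds, $M(V)$ is bordant to $M_k$. As the normal bundle of $F$ is trivial, (iii) follows from \eqref{eq:Mk}.

Finally, we compute the fundamental group. Since $Z$ is simply connected, $\pi_1(\partial K_\pm)\to\pi_1(K_\pm)=\pi_1(B)$ is onto. By van Kampen's theorem, $\pi_1(M(V))$ is generated by the fundamental group of the middle piece. This piece is a $Y$-bundle over the simply connected manifold $V$, so its fundamental group is generated by a loop in one fiber $Y$. We may take this fiber over a point of $B_+$, and then the loop is null-homotopic in the adjacent copy of $Z_+$. Thus $M(V)$ is simply connected. This completes the proof of Theorem \ref{thm:main}.

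\section{Proofs of Theorems \ref{thm:four} and \ref{thm:span}}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $P\to B$ have Euler class $c$, and let $v$ be the given vector field. Apply Step 2 of Section \ref{s2} to $V_0$, with $G_0=0$ and $G=\R\eta$, where $\eta$ is defined in \eqref{eq:eta}. We obtain a foliation $F$ of rank four on $M=P\times_{S^1}X$. It has a metric with $k^F>0$ by Lemma \ref{lem:psc}.

The space $\dd\pi(F_x)$ is contained in the line spanned by $v$, which proves (ii). Replacing $\vartheta$ by $t\vartheta$ deforms $F$ to the vertical tangent bundle $T^{\rm v}$. Hence $F\simeq T^{\rm v}$ and $TM/F\simeq\pi^*TB$, and (iii) follows from Lemma \ref{lem:char}.

To prove (i), note that along an orbit of $\eta$ we have $\dot r=\cos\vartheta(r)$. The right-hand side is smooth, vanishes at $r=0$ and is positive elsewhere. So an orbit in the region $r\ne0$ is a half-line, which has one endpoint on $\partial V_0$ and never reaches $r=0$. The corresponding leaf of $F$ is a copy of $Z$ with $Y\times[0,\infty)$ attached. It is diffeomorphic to $T^*S^2$. It is simply connected, so it has trivial holonomy.

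The orbits in $B\times\{0\}$ are those of $v$, and none of them is closed. The corresponding leaves are $Y$-bundles over $\R$, hence diffeomorphic to $\RP^3\times\R$. The fundamental group of such a leaf is generated by a loop in a fiber $Y$. Near this fiber, $F$ is defined by a submersion pulled back from a flow box of $\eta$. So the loop has trivial holonomy.

The manifold $\RP^3\times\R$ is parallelizable. The tangent bundle of $T^*S^2$ is pulled back from an oriented bundle of rank four on $S^2$ with $w_2=0$, so it is trivial too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
By Thom's theorem, oriented manifolds of dimensions $4j$, one for each $j\ge1$, with nonzero $s_j$-numbers are polynomial generators of $\Omega^{\rm SO}_*\otimes\Q$ (cf.\ \cite[\S\S 16, 18]{MS}). By \eqref{eq:Mk}, the monomials in $M_1=X,M_2,M_3,\dots$ of dimension $4k$ form a basis of $\Omega^{\rm SO}_{4k}\otimes\Q$. Apart from $X^k$, each of them has the form
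\begin{equation}\label{eq:mono}
 M_j\times N,\qquad j\ge2,
\end{equation}
where $N$ is closed and connected, and possibly a point. Such a product is an $X$-bundle over $B=T^{4j-4}\times N$, associated with a circle bundle.

We first treat rank four. An irrational linear flow on the torus factor of $B$ has no closed orbits, so Theorem \ref{thm:four} covers \eqref{eq:mono}. For $X^k$, note that $\chi(X)=4$. Let $B'$ be the connected sum of $X^{k-1}$ with $4^{k-1}/2$ copies of $S^1\times S^{4k-5}$. Then $B'$ is bordant to $X^{k-1}$ and $\chi(B')=0$. By Wilson's theorem \cite{Wi}, every closed connected manifold of dimension at least four and Euler characteristic zero has a smooth nowhere vanishing vector field without closed orbits. So Theorem \ref{thm:four}, with $c=0$, covers $X\times B'$, which is bordant to $X^k$.

We now treat codimension one. The map $\Omega^{\rm Spin}_*\to\Omega^{\rm SO}_*$ is a rational isomorphism (cf.\ \cite{St}). So, at the cost of a nonzero rational factor, we may take $N$ in \eqref{eq:mono} to be connected and spin. On $B=T^{4j-4}\times N$, choose $G_0=\ker\dd\theta_1$ and $v=\partial/\partial\theta_1$, and define $G$ by \eqref{eq:G}. Then $V_0$ is spin, $TV_0/G$ is trivial, and $B\times\{0\}$ is a separating leaf. By Lemmas \ref{lem:psc} and \ref{lem:spin}, $M_j\times N$ has a foliation of codimension one with spin leaves and $k^F>0$.

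The classes \eqref{eq:mono} span a hyperplane. The signature is multiplicative for bundles with connected structure group \cite{CHS}, so $M_j$ has signature zero for $j\ge2$. Hence this hyperplane is the kernel of the signature, and it suffices to find one more example with nonzero signature.

Let $k\ge3$, and let $N'$ be the connected sum of $({\rm K3})^{k-2}$ with $24^{k-2}/2$ copies of $S^1\times S^{4k-9}$. This manifold is spin, has nonzero signature, and satisfies $\chi(N')=0$. By \cite{Th}, it has a transversely oriented foliation of codimension one, whose leaves are then spin. Pull this foliation back to $\mathbf HP^2\times N'$. The leaves are again spin, and they have positive scalar curvature once the standard metric on $\mathbf HP^2$ is scaled down sufficiently. Since $\mathbf HP^2\times N'$ has nonzero signature, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

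\bibitem{AB} M.~F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem{BH} M.-T. Benameur and J.~L. Heitsch, \emph{Enlargeability, foliations, and positive scalar curvature}, Invent. Math. \textbf{215} (2019), 367--382.

\bibitem{BV} N. Berline and M. Vergne, \emph{Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 539--541.

\bibitem{Be} A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{CC} A. Candel and L. Conlon, \emph{Foliations I}, Graduate Studies in Mathematics 23, Amer. Math. Soc., 2000.

\bibitem{Ch} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem{Chen} H. Chen, \emph{Positive scalar curvature on foliations: leafwise band width}, arXiv:2609.24786.

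\bibitem{CS} H. Chen and G. Su, \emph{Positive scalar curvature on foliations: long neck problem}, arXiv:2610.10344.

\bibitem{CHS} S.~S. Chern, F. Hirzebruch and J.-P. Serre, \emph{On the index of a fibered manifold}, Proc. Amer. Math. Soc. \textbf{8} (1957), 587--596.

\bibitem{Co} A. Connes, \emph{Cyclic cohomology and the transverse fundamental class of a foliation}, in: Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123, Longman, 1986, 52--144.

\bibitem{Gr} M. Gromov, \emph{Four lectures on scalar curvature}, in: Perspectives in scalar curvature, Vol. 1, World Scientific, 2023; arXiv:1908.10612.

\bibitem{Li} A. Lichnerowicz, \emph{Spineurs harmoniques}, C. R. Acad. Sci. Paris \textbf{257} (1963), 7--9.

\bibitem{MS} J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic classes}, Annals of Mathematics Studies 76, Princeton Univ. Press, 1974.

\bibitem{St} R.~E. Stong, \emph{Notes on cobordism theory}, Princeton Univ. Press, 1968.

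\bibitem{SW} G. Su and X. Wang, \emph{$\mathrm K$-cowaist on complete foliated manifolds}, arXiv:2107.08354.

\bibitem{SWZ} G. Su, X. Wang and W. Zhang, \emph{Nonnegative scalar curvature and area decreasing maps on complete foliated manifolds}, J. Reine Angew. Math. \textbf{790} (2022), 85--113.

\bibitem{SY} G. Su and Z. Yi, \emph{Enlargeable foliations and the monodromy groupoid}, J. Noncommut. Geom. \textbf{19} (2025), 1287--1321.

\bibitem{Th} W.~P. Thurston, \emph{Existence of codimension-one foliations}, Ann. of Math. (2) \textbf{104} (1976), 249--268.

\bibitem{Wi} F.~W. Wilson, Jr., \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. (2) \textbf{84} (1966), 529--536.

\bibitem{Zh} W. Zhang, \emph{Positive scalar curvature on foliations}, Ann. of Math. (2) \textbf{185} (2017), 1035--1068.

\end{thebibliography}

\end{document}
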